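# The conjecture of Chinburg–Reid–Stover for manifold surgeries on hyperbolic knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary hyperbolic knot in $S^3$, we determine up to a finite set the rational primes above which the quaternion algebras of its manifold surgeries ramify. Under a hypothesis satisfied by every two-bridge knot, these primes have positive lower density unless the canonical quaternion algebra extends to an Azumaya algebra. If in addition the Alexander polynomial has no cyclotomic factor, the equality conjectured by Chinburg, Reid and Stover holds up to finitely many primes. We also treat invariant quaternion algebras, and we compute the ramified primes of individual surgeries on twist knots.

## 1. Introduction

Let $K\subset S^3$ be a hyperbolic knot with group $\Gamma$, and let $C$ be a canonical component of its $\mathrm{SL}_2\mathbf C$-character variety. Chinburg, Reid and Stover [CRS] study a quaternion algebra $\mathcal A$ over the function field of $C$ whose values at Dehn surgery points are the quaternion algebras of the surgeries. Let $S$ be the set of rational primes above which some specialization at an algebraic irreducible character ramifies. Let $S_D$ be the set obtained from hyperbolic surgeries alone. They prove that $S$ is finite exactly when $\mathcal A$ extends to an Azumaya algebra over the smooth projective model of $C$. They also give a sufficient condition $(\star)$ for this in terms of the Alexander polynomial $\Delta_K$. Their conjecture, as recorded in [Ro1, Ro2], is that surgeries account for all the ramification.

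**Conjecture 1.1** ([CRS, Conjecture 6.7]). *If $(\star)$ fails for $K$, then $S=S_D$.*

Rouse showed that $S_D$ is infinite for the knot $7_4$ [Ro1] and for an infinite family of twist knots [Ro2]. Both proofs use the orbifold surgeries $(d,0)$. The results of [CRS] concern closed manifolds, and we know of no earlier example of a knot whose manifold surgeries were shown to give infinitely many primes.

Write $S_{\rm man}\subseteq S_D$ for the set of primes coming from the hyperbolic manifolds $K(p/q)$ with $\gcd(p,q)=1$. The eigenvalues $M$ and $L$ of the meridian and longitude are rational functions on a double cover of $C$. Call $C$ **indivisible** if there is no odd prime $r$ for which both are $r$-th powers. This holds for all two-bridge knots (Lemma 7.1), and whenever the degrees of $M$ and $L$ have no common odd prime factor.

**Theorem 1.2.** *Let $K$ be any hyperbolic knot. Up to a finite set, $S_{\rm man}$ is the set of residue characteristics of the admissible pairs of Definition 3.2. All but finitely many primes of $S_{\rm man}$ occur for a set of slopes of positive lower density. If $C$ is indivisible, then:*

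1. *$S_{\rm man}$ is finite if $\mathcal A$ extends to an Azumaya algebra, and has positive lower density among the primes otherwise;*
2. *if $\Delta_K$ has no cyclotomic factor, then $S$ and $S_{\rm man}$ differ by a finite set.*

The method also applies to the invariant quaternion algebra, which is the commensurability invariant and can differ from the algebra above when $p$ is even. Miller [Mi, Question 8.1] asked for a version of the theory covering it. Let $S^{\rm inv}_{\rm man}$ be the corresponding set of primes.

**Theorem 1.3.** *Theorem 1.2, apart from (2), holds for invariant quaternion algebras. For every hyperbolic two-bridge knot, $S^{\rm inv}_{\rm man}$ has positive lower density. For the figure-eight knot it agrees, up to a finite set, with the set of primes $\ell\not\equiv1\pmod 5$.*

By contrast, $S_{\rm man}\subseteq\{2\}$ for the figure-eight knot [CRS, Theorem 1.7].

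We also locate the ramified primes of individual surgeries (Theorem 4.4). For twist knots the answer is governed by branched covers. For odd $p>0$, the first homology of the $p$-fold cyclic branched cover of a hyperbolic twist knot has square order, which we write as $h_p^2$.

**Theorem 1.4.** *Let $K$ be a hyperbolic twist knot, with $\Delta_K(z)=nz^2-(2n-1)z+n$, and let $U\subset\mathbf P^1(\mathbf R)$ be a neighborhood of its boundary slopes. There are a finite set of primes $S_0$ and a number $c\in\mathbf Q$ such that the following holds for all but finitely many $p/q\notin U$ with $p>0$ odd. If $\ell\notin S_0$ does not divide the numerator of $p+cq$, then the quaternion algebra of $K(p/q)$ ramifies above $\ell$ if and only if*
$$\left(\frac{1-4n}{\ell}\right)=-1\quad\text{and}\quad v_\ell(h_p)\text{ is odd.}$$

We do not compute the finite exceptional sets, so we do not decide the exact equality in Conjecture 1.1. Nor do we decide whether every canonical component is indivisible.

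The difficulty in the manifold case is irreducibility. One can find solutions of the surgery equation at which $\mathcal A$ ramifies, but one must then show that they are Galois conjugate to the geometric solution. For $(d,0)$ surgeries, [Ro2] obtains this from the cyclotomic Hilbert irreducibility theorem of Dvornicich and Zannier. For $p/q$ surgeries one must factor a reciprocal lacunary polynomial. Even for the figure-eight knot, Filaseta and Garoufalidis [FG] assume Lehmer's conjecture to do so; see also [GJ]. We prove the statement we need unconditionally, by combining the arithmetic Hodge index theorem with congruences for power sums.

### 1.1. Outline

Sections 2 and 3 set up the curves and the algebras. Section 4 deduces Theorem 1.2 from two lemmas on ramification and a proposition on irreducibility, which are proved in Sections 5 and 6. Section 7 treats two-bridge knots and twist knots.

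## 2. Character varieties

### 2.1. The eigenvalue curve

We regard $\overline{\mathbf Q}$ as a subfield of $\mathbf C$. Let $\mu,\lambda$ be the meridian and longitude, and let $I_g$ be the trace function of $g\in\Gamma$ on $C$. Twisting by the character $\Gamma\to\{\pm1\}$ changes neither trace fields nor quaternion algebras. We may therefore assume that $C$ contains a discrete faithful character with $I_\mu=2$.

Let $E$ be the smooth projective curve with function field $\overline{\mathbf Q}(C)(M)$, where $M+M^{-1}=I_\mu$. The matching eigenvalue $L$ of $\lambda$ is a function on $E$. A **slope** is a primitive vector $\gamma=(p,q)\in\mathbf Z^2$, which we identify with $\mu^p\lambda^q$. We use the following known facts.

* **(F1)** The restriction of characters from $C$ to the boundary torus is birational onto its image [Du, §3]. Hence $\overline{\mathbf Q}(E)=\overline{\mathbf Q}(M,L)$.
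* **(F2)** At the point $P_\infty\in E$ over the discrete faithful character, $M=1$ and $L=-1$ [Ca]. There $\log M$ is a local coordinate and $d\log(-L)/d\log M$ is not real. For all but finitely many slopes there is a point $P_\gamma\neq P_\infty$, tending to $P_\infty$ as $\gamma\to\infty$, with $p\log M+q\log(-L)=\pi i$. Its character comes from a lift of the holonomy of $K(p/q)$. This is Thurston's theorem; see [NZ].
* **(F3)** The $A$-polynomial $A_K(M,L)$ vanishes on $E$. The edges of its Newton polygon are parallel to boundary slopes [CCGLS], and its coefficients at the vertices are $\pm1$ [CL].
* **(F4)** At a reducible character on $C$ we have $\Delta_K(M^2)=0$ [CCGLS, §6].

A point of $E$ is **torsion** if $M$ and $L$ are roots of unity there. By (F2), $M$ and $L$ are multiplicatively independent modulo constants, so $E$ has finitely many torsion points [La]. Fix a small neighborhood $U\subset\mathbf P^1(\mathbf R)$ of the finitely many boundary slopes.

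### 2.2. The surgery equation

The function $M^pL^q$ can be a proper power, in which case the surgery equation factors. To allow for this, let $\Lambda$ be the group of $u\in\mathbf Q^2$ for which the germ
$$X^u=\exp\big(u_1\log M+u_2\log(-L)\big)$$
at $P_\infty$ is a rational function on $E$. The map $u\mapsto\operatorname{div}X^u$ embeds $\Lambda$ in a finitely generated group, so $\Lambda$ is a lattice containing $\mathbf Z^2$. If $u$ is primitive in $\Lambda$, then $X^u$ is not a proper power. The curve $C$ is indivisible exactly when $r^{-1}\mathbf Z^2\not\subset\Lambda$ for all odd primes $r$.

Write each slope as $\gamma=e\omega$, with $\omega$ primitive in $\Lambda$ and $e\geq1$. Then $\omega$ has order $e$ in $\Lambda/\mathbf Z^2$ and order $2e$ in $\Lambda/2\mathbf Z^2$. Put
$$\xi=\exp(\pi i/e),\qquad W_\gamma=\{P\in E: M(P),L(P)\neq0,\infty,\ X^\omega(P)=\xi\}.$$
By (F2), $P_\gamma\in W_\gamma$.

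A **congruence class** is the set of slopes whose $\omega$ lies in $\omega_0+Q\Lambda$, for some primitive $\omega_0$ and some $Q\geq1$. Classes with coprime moduli intersect in a class. The slopes outside $U$ in a given class have positive lower density among all slopes.

## 3. Quaternion algebras and their residues

### 3.1. Obstruction points

Let $G$ be either $\Gamma$ or its subgroup $\Gamma^{(2)}$ of index two, which is generated by the squares. Let $B$ be the smooth projective curve over $\mathbf Q$ with function field $\mathbf Q(I_g:g\in G)$. It need not be geometrically connected. There is a natural map $\beta:E\to B$. The identity $I_gI_\mu=I_{g\mu}+I_{g\mu^{-1}}$ shows that $\overline{\mathbf Q}(E)$ is generated by $\mathbf Q(B)$, the constants and $M$. So $\beta$ is unramified where $M^4\neq0,1,\infty$.

The image of $G$ under the tautological representation spans a quaternion algebra $\mathcal A$ over $\mathbf Q(B)$. For $g,h\in G$ it has the Hilbert symbol
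$$\big(I_g^2-4,\ I_{[g,h]}-2\big)\tag{3.1}$$
whenever both entries are nonzero [CRS, Corollary 2.9], [MR, §3.6]. Fix one such symbol $(f_1,f_2)$. Away from the zeros and poles of its entries, it defines an algebra $\mathcal A(P)$ over the residue field of $\beta(P)$. For all but finitely many $P$, this field is generated by the values $I_g(P)$, $g\in G$. Thus, for all but finitely many slopes, $\mathcal A(P_\gamma)$ is the quaternion algebra of $K(p/q)$ if $G=\Gamma$, and its invariant quaternion algebra if $G=\Gamma^{(2)}$.

Call $x\in E$ an **obstruction point** if the residue (tame symbol) of $\mathcal A$ at $\beta(x)$ is nontrivial. There are finitely many, and there are none exactly when $\mathcal A$ extends to an Azumaya algebra over $B$. Let $k_x\subset\overline{\mathbf Q}$ be the residue field of $\beta(x)$, and let $k_x'/k_x$ be the quadratic extension given by the residue. The following lemma is in [CRS] for $G=\Gamma$.

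**Lemma 3.1.** *At an obstruction point $x$ we have $L=1$, and $w_x=M(x)$ is not $0,\pm1$ or $\infty$. Either the character at $x$ is reducible and $\Delta_K(w_x^2)=0$, or $G=\Gamma^{(2)}$ and $w_x^2=-1$.*

*Proof.* The completion of $\mathcal A$ at $\beta(x)$ is a division algebra, so its elements of norm one have integral traces. Since $I_g^2=I_{g^2}+2$, all trace functions are regular at $x$, and $x$ defines a character. If this character were irreducible on $G$, we could choose (3.1) with unit entries [CS, Lemma 1.5.1], and the residue would be trivial. So it is reducible on $G$.

It is therefore the character of a diagonal representation of $\Gamma$, or of one which is diagonal on $G=\Gamma^{(2)}$ and antidiagonal on $\mu$. In both cases $\lambda$, which lies in the second derived subgroup, acts trivially. Now use (F4) and $\Delta_K(1)\neq0$. ∎

Choose a local parameter $z_x$ at each obstruction point, and write
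$$\big(\log(M/w_x),\ \log L\big)=(a_x,b_x)\,z_x^{\nu_x}+\cdots,\qquad(a_x,b_x)\neq(0,0).$$
For each slope define
$$H_\gamma=I_{\gamma^2\mu^2}-I_{\gamma^2\mu^{-2}}=(X^{2\gamma}-X^{-2\gamma})(M^2-M^{-2})\in\mathbf Q(B).\tag{3.2}$$
The ratio $c_x=b_x/a_x$ is the value at $x$ of
$$\frac{d\log L}{d\log M}=\frac{H_\mu\,dI_{\lambda^2}}{H_\lambda\,dI_{\mu^2}}\in\mathbf Q(B),\tag{3.3}$$
so it lies in $\mathbf P^1(k_x)$.

**Definition 3.2.** Let $x$ be an obstruction point and $\mathfrak l$ a prime of $\overline{\mathbf Q}$ above $\ell$. The pair $(x,\mathfrak l)$ is **inert** if the prime of $k_x$ below $\mathfrak l$ is inert in $k_x'$. It is **admissible** if in addition:

* **(A1)** if $x$ is torsion, then $c_x\bmod\mathfrak l$ lies in $\mathbf P^1(\mathbf F_\ell)$;
* **(A2)** for each odd prime $r$ with $r^{-1}\mathbf Z^2\subset\Lambda$, there is $u\in r^{-1}\mathbf Z^2$ such that the multiplicative order of $X^u(x)\bmod\mathfrak l$ is divisible by $r$.

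### 3.2. Ramification at good primes

Let $\Xi\subset E$ consist of the torsion points and the zeros and poles of $M$, $L$, $M^4-1$, $f_1$ and $f_2$. At each zero or pole of $f_1$ or $f_2$ on $B$, fix a uniformizer $\tau\in\mathbf Q(B)$. Fix a Galois number field $k$ over which $E$, $\beta$, the $X^u$, the $z_x$ and the points of $\Xi$ are defined. Assume that it contains each $k_x'$ and the values of all characters of $\Lambda/2\mathbf Z^2$.

Call $\ell$ **good** if it is unramified in $k$, does not divide $[\Lambda:2\mathbf Z^2]$, and the following hold at all primes above it.

* The map $\beta$ extends to a finite morphism of smooth projective models, and the points of $\Xi$ have distinct reductions.
* The functions $X^u$, $M^4-1$, $f_1$, $f_2$ have no vertical zeros or poles, and each $\tau$ and $z_x$ reduces to a local parameter.
* The leading coefficients of $\tau$ and $M^4-1$ in terms of $z_x$ are units. So are the nonzero numbers among $a_x$, $b_x$ and, for torsion $x$, the finitely many differences $X^\omega(x)-\xi$.

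All but finitely many primes are good. We normalize $v_{\mathfrak l}(\ell)=1$ and write $k_{x,\mathfrak l}$ for the completion of $k_x$. The next lemma is the usual local calculation behind Harari's theorem [Ha].

**Lemma 3.3.** *Let $\mathfrak l$ lie above a good prime and let $P\in E(\overline{\mathbf Q})\setminus\Xi$. Let $F$ be the completion at $\mathfrak l$ of the residue field of $\beta(P)$. Then $\mathcal A(P)$ ramifies at $\mathfrak l$ if and only if there is an inert pair $(x,\mathfrak l)$ such that $P\equiv x\bmod\mathfrak l$ and $N_{F/k_{x,\mathfrak l}}\tau(P)$ has odd valuation.*

*Proof.* If $f_1(P)$ and $f_2(P)$ are units, the algebra splits. Otherwise $P$ is congruent to a zero or pole $x$ of one of them, and $F$ contains the unramified field $k_{x,\mathfrak l}$. Each $f_i$ is a power of $\tau$ times a unit at the reduction of $\beta(x)$. So the tame symbol of $(f_1(P),f_2(P))$ is the reduction of the residue at $\beta(x)$, raised to the normalized valuation of $\tau(P)$ in $F$. It is a nonsquare exactly when the pair is inert and both this valuation and the residue degree of $F/k_{x,\mathfrak l}$ are odd. The product of these two integers is the valuation of the norm. ∎

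## 4. Proof of Theorem 1.2

From now on slopes have $p\neq0$. For an obstruction point $x$, put
$$\delta_x(\gamma)=\begin{cases}X^\omega(x)-\xi&\text{if this is nonzero,}\\ pa_x+qb_x&\text{otherwise.}\end{cases}$$
The second case occurs only for torsion $x$. These numbers control the ramification on $W_\gamma$.

**Lemma 4.1.** *Let $\ell$ be good.*

1. *Suppose that $(x,\mathfrak l)$ is an inert pair above $\ell$ and $v_{\mathfrak l}(\delta_x(\gamma))$ is odd. Then $\mathcal A(P)$ ramifies above $\ell$ for some $P\in W_\gamma\setminus\Xi$.*
2. *Suppose that $\mathcal A(P)$ ramifies above $\ell$ for some $P\in W_\gamma\setminus\Xi$. Then $v_{\mathfrak l}(\delta_x(\gamma))>0$ for some inert pair above $\ell$. This valuation is odd if $\nu_x=1$ and $pa_x+qb_x$ is a unit at $\mathfrak l$.*

**Lemma 4.2.** *Let $(x,\mathfrak l)$ be an inert pair above a good prime. If $v_{\mathfrak l}(\delta_x(\gamma))>0$ for some slope, then the pair is admissible. If the pair is admissible, then $v_{\mathfrak l}(\delta_x(\gamma))$ is odd throughout some congruence class.*

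To pass from an arbitrary point of $W_\gamma$ to the geometric one, we need the following. Call $\gamma$ **transitive** if $\beta$ sends all nontorsion points of $W_\gamma$ to a single closed point of $B$.

**Proposition 4.3.** *Every congruence class contains a congruence class in which all but finitely many slopes outside $U$ are transitive. If $C$ is defined over $\mathbf Q$, all but finitely many slopes outside $U$ are transitive.*

*Proof of Theorem 1.2 and of the first sentence of Theorem 1.3.* Finitely many surgeries contribute only finitely many primes. So we may restrict to good primes, and to slopes for which $P_\gamma$ exists, avoids $\Xi$, and gives the algebra of $K(p/q)$.

If $\mathcal A(P_\gamma)$ ramifies above $\ell$, then Lemmas 4.1(2) and 4.2 give an admissible pair above $\ell$. Conversely, given an admissible pair, take the class provided by Lemma 4.2 and shrink it by Proposition 4.3. For all but finitely many of its slopes outside $U$, the point $P$ of Lemma 4.1(1) has the same image in $B$ as $P_\gamma$. Hence $\mathcal A(P_\gamma)$ ramifies above $\ell$. These slopes have positive lower density.

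Now let $C$ be indivisible, so that (A2) is empty. If $\mathcal A$ extends, there are no admissible pairs. Otherwise let $x$ be an obstruction point. By Chebotarev's theorem, the rational primes lying below a degree one prime of $k_x$ which is inert in $k_x'$ have positive lower density. Since $c_x\in\mathbf P^1(k_x)$, they give pairs satisfying (A1). This proves (1).

For (2), take $G=\Gamma$. By Lemma 3.1 no obstruction point is torsion, so every inert pair is admissible. By Lemma 3.3, all but finitely many primes of $S$ lie below an inert pair, and so belong to $S_{\rm man}$. The reverse inclusion, up to a finite set, follows from (F2). ∎

The second sentence of Proposition 4.3 gives a statement about each surgery separately.

**Theorem 4.4.** *Suppose that $C$ is defined over $\mathbf Q$. For all but finitely many slopes outside $U$ and every good prime, both parts of Lemma 4.1 hold with $P=P_\gamma$.* ∎

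## 5. Ramification

*Proof of Lemma 4.1.* We first describe the part of $W_\gamma$ in the residue disc of an obstruction point $x$. It is empty unless
$$X^\omega(x)\equiv\xi\pmod{\mathfrak l},\tag{5.1}$$
so assume (5.1). On the disc, $M^4-1$ has no zero other than possibly $x$. Since $\ell\nmid4e$, the equations $X^{4\gamma}=1$ and $X^\omega=\xi$ are equivalent there. By (3.2), the zeros of $H_\gamma$ in the punctured disc are exactly the points of $W_\gamma$ in it. None of them lies in $\Xi$.

Let $\mathcal O$ be the ring of integers of $k_{x,\mathfrak l}$. The completed local ring of the model of $B$ at the reduction of $\beta(x)$ is $\mathcal O[[\tau]]$, and it contains $H_\gamma$. The reduction of $X^\gamma$ is nonconstant, because its divisor is nonzero and supported on $\Xi$. So $H_\gamma$ has nonzero reduction. By Weierstrass preparation,
$$H_\gamma=(\text{unit})\cdot\tau^m\,h_1(\tau)\cdots h_s(\tau),$$
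where the $h_i$ are irreducible distinguished polynomials with $h_i(0)\neq0$. We claim that
$$\sum_i v_{\mathfrak l}(h_i(0))=v_{\mathfrak l}(\delta_x(\gamma))\qquad\text{if }\delta_x(\gamma)\neq0.\tag{5.2}$$
The left side is the valuation of the first nonzero coefficient of $H_\gamma$. If $x$ is not torsion, this coefficient is a unit times $(X^\omega(x)/\xi)^{4e}-1$, which has the valuation of $X^\omega(x)-\xi$. If $x$ is torsion, then (5.1) is an equality, and
$$X^{2\gamma}-X^{-2\gamma}=4(pa_x+qb_x)z_x^{\nu_x}+\cdots.$$
The leading coefficients of $\tau$ and $M^2-M^{-2}$ are units, so (5.2) holds in this case too.

For (1), the hypothesis implies (5.1). By (5.2), some $h_i(0)$ has odd valuation. A root of $h_i$ gives a point in the residue disc of $\beta(x)$. It lifts to a point $P$ in the residue disc of $x$, because the morphism of models is finite and flat. Then $P\in W_\gamma\setminus\Xi$, and the norm of $\tau(P)$ is $\pm h_i(0)$. Apply Lemma 3.3.

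For (2), Lemma 3.3 gives an inert pair with $P\equiv x$. So (5.1) holds and $s\geq1$, and (5.2) gives $v_{\mathfrak l}(\delta_x(\gamma))>0$. Suppose that $\nu_x=1$ and $pa_x+qb_x$ is a unit. Then $x$ is not torsion, so $w_x^4\neq1$ and $\beta$ is unramified at $x$. The reduction of $H_\gamma$ has a simple zero, so $s=1$ and $h_1$ is linear with root $\tau(P)$. Its valuation is odd by Lemma 3.3. ∎

*Proof of Lemma 4.2.* Suppose that $v_{\mathfrak l}(\delta_x(\gamma))>0$, so that (5.1) holds. If $x$ is torsion, then $\delta_x(\gamma)=pa_x+qb_x$ and $c_x\equiv-p/q$. This is (A1). If $r^{-1}\mathbf Z^2\subset\Lambda$, then $r\mid e$ and $X^{\gamma/r}(x)\equiv\exp(\pi i/r)$. This gives (A2).

Conversely, suppose that the pair is admissible. We first arrange (5.1). Define $\chi:\Lambda\to\overline{\mathbf F}_\ell^{\,*}$ by $\chi(u)=X^u(x)\bmod\mathfrak l$. Put $\Lambda_1=2\mathbf Z^2$ and $\Lambda_2=\ker\chi$. The product $Q$ of their indices in $\Lambda$ is prime to $\ell$.

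Fix a prime $r\mid Q$ and tensor these lattices with $\mathbf Z_r$. We have $\Lambda_2\not\subset r\Lambda_1$, because $\Lambda/\Lambda_2$ is cyclic. We also have $\Lambda_1\not\subset r\Lambda_2$. For odd $r$ this is (A2), and for $r=2$ it holds because $\chi(0,1)=-L(x)=-1$. By the theory of elementary divisors, $\Lambda_1$ has a basis $u_1,u_2$ such that $r^au_1,r^{-b}u_2$ is a basis of $\Lambda_2$, with $a,b\geq0$. The vector $r^au_1+u_2$ is primitive in both lattices. Hence a primitive vector of $\Lambda$ on its line has the same order in $\Lambda/\Lambda_1$ as in $\Lambda/\Lambda_2$.

The Chinese remainder theorem now gives a class modulo $Q$ on which $\chi(\omega)$ has order exactly $2e$. Multiplying the class by a suitable unit modulo $Q$ gives (5.1).

It remains to fix the parity by a condition modulo $\ell^2$. Any primitive residue of $(p,q)$ modulo $\ell^2$ may be prescribed. If $x$ is not torsion and $n_0$ is the order of $w_x^2\bmod\mathfrak l$, then on our class
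$$v_{\mathfrak l}(\delta_x(\gamma))=v_{\mathfrak l}(w_x^{2p}-1)=v_{\mathfrak l}(w_x^{2n_0}-1)+v_\ell(p).$$
One of the choices $v_\ell(p)=0$, $v_\ell(p)=1$ makes this odd. If $x$ is torsion and $a_x=0$, take $(p,q)\equiv(1,\ell)$. If $x$ is torsion and $a_x\neq0$, then (A1) gives an integer $p_0\equiv-c_x\bmod\mathfrak l$. One of $(p_0,1)$ and $(p_0+\ell,1)$ makes $v_{\mathfrak l}(pa_x+qb_x)=1$. ∎

## 6. Irreducibility

Proposition 4.3 will follow from a theorem about plane curves. In this section $X^u=X_1^{u_1}X_2^{u_2}$.

**Theorem 6.1.** *Let $Y\subset\mathbf G_m^2$ be an irreducible curve over $\overline{\mathbf Q}$, and let $F$ be an irreducible element of $\mathbf Z[X_1^{\pm1},X_2^{\pm1}]$ vanishing on $Y$. Assume:*

* **(H1)** *for primitive $u$, the function $X^u$ is not a proper power in $\overline{\mathbf Q}(Y)$;*
* **(H2)** *the coefficients of $F$ at the vertices of its Newton polygon are $\pm1$;*
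* **(H3)** *$Y(\mathbf C)$ has a branch $z\mapsto\exp\Psi(z)$ such that $\operatorname{Re}\Psi(0)=0$ and the two entries of $\Psi'(0)$ are linearly independent over $\mathbf R$.*

*Let $U$ be a neighborhood of the directions of the edges of the Newton polygon. For all but finitely many primitive $\omega\in\mathbf Z^2$ with direction outside $U$, the nontorsion solutions of $F=0$, $X^\omega=1$ are smooth points of $F=0$ and are conjugate over $\mathbf Q$.*

Problems of this shape go back to Schinzel [Sc], whose method treats the nonreciprocal factors. The idea of playing congruences against archimedean estimates comes from Dobrowolski [Do] and Dimitrov [Di]. Our energy estimates follow the approach to equidistribution in [Bi, FRL], with Arakelov theory used as in [Bo].

### 6.1. The polynomial in one variable

Implied constants depend only on $Y$ and $U$. Let $N=|\omega|$ be large, and let $v$ be a primitive vector orthogonal to $\omega$. The map $t\mapsto t^v=(t^{v_1},t^{v_2})$ is an isomorphism onto the subgroup $X^\omega=1$.

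On the support of $F$, the form $u\mapsto u\cdot v$ takes each extreme value at a single vertex, at distance $\gg N$ from its other values. So $F(t^v)$ is, up to a signed power of $t$, a monic polynomial $f\in\mathbf Z[t]$ of degree $n\asymp N$ with $f(0)=\pm1$. It has boundedly many terms and bounded coefficients.

There is a constant $R\geq1$ such that, whenever $F(X)=0$ and $\big|\log|X^\omega|\big|\leq1$,
$$(\log|X_1|,\log|X_2|)=\kappa\frac vN+\log|X^\omega|\frac{\omega}{N^2}\qquad\text{with }|\kappa|\leq R.\tag{6.1}$$
Indeed, if $|\kappa|$ is large, a vertex monomial dominates the rest of $F$. In particular the roots $\alpha$ of $f$ satisfy $\big|\log|\alpha|\big|\leq R/N$. On the annulus $\big|\log|t|\big|\leq(R+1)/N$ we have $f'\ll N$ and $f''\ll N^2$.

By [Do], a noncyclotomic irreducible factor $g$ of $f$ has logarithmic Mahler measure $\gg(\log N)^{-3}$. This measure is at most $R\deg g/N$, so
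$$\deg g\gg N(\log N)^{-3}.\tag{6.2}$$

Put $F_v=v_1X_1\partial_1F+v_2X_2\partial_2F$. It is coprime to $F$, because $X^\omega$ is nonconstant on $Y$. Taking resultants shows that the solutions of $F=F_v=0$ have bounded degree and logarithmic height $O(\log N)$. A multiple root of $f$ gives such a solution. By (6.2), the nontorsion roots of $f$ are therefore simple, which proves the assertion about smoothness.

Suppose now that $f$ has two distinct noncyclotomic irreducible factors. Let $g$ be one of them, and put $h=f/g$ and $\theta=\deg g/n$. By (6.2), both $\theta$ and $1-\theta$ are $\gg(\log N)^{-3}$. Write $s_j$ for the sum of the $j$-th powers of the roots of a polynomial, and set
$$\varepsilon_j=s_j(g)-\theta s_j(f)\in\mathbf Q.$$
We will obtain incompatible upper and lower bounds for $\sum\varepsilon_j^2$.

**Lemma 6.2.** *There is a constant $c>0$ such that, for a suitable choice of the sign of $v$ and every integer $J\geq0$,*
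$$\sum_{J\leq j<J+n}\varepsilon_j^2\geq N^{2-o(1)}e^{2cJ/N}.$$

*Proof.* By (H3), there is a disc about $0$, independent of $\omega$, on which $\omega\cdot\Psi(z)/N$ is injective with derivative $\asymp1$. We may assume that on this disc $\exp\Psi$ is injective, that $|\operatorname{Re}\Psi(z)|\asymp|z|$, and that $\exp\Psi(z)$ is a smooth point of $F=0$ for $z\neq0$. Since $\omega\cdot\Psi(0)$ is imaginary, a fixed compact annulus in the disc contains $\gg N$ solutions of $\omega\cdot\Psi(z)\in2\pi i\mathbf Z$.

These give distinct roots $\alpha$ of $f$ with $\big|\log|\alpha|\big|\geq c/N$. The logarithmic gradient of $F$ at $\exp\Psi(z)$ is a multiple of $(-\Psi_2'(z),\Psi_1'(z))$, bounded away from zero on the annulus. So $|f'(\alpha)|\gg|\omega\cdot\Psi'(z)|\gg N$. As $f''\ll N^2$, these roots are $\gg1/N$ apart. After possibly changing the sign of $v$, a set $\mathcal T$ of at least half of them satisfies $|\alpha|\geq e^{c/N}$.

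Consider
$$\Pi(t)=f(t)\sum_{j\geq0}\varepsilon_{J+j}t^{-j-1}=\sum_{g(\alpha)=0}\frac{\alpha^Jf(t)}{t-\alpha}-\theta\sum_{f(\alpha)=0}\frac{\alpha^Jf(t)}{t-\alpha}.$$
This is a polynomial of degree less than $n$. By the first expression, the $\ell^2$ norm of its coefficients satisfies $\|\Pi\|^2\ll\sum_{J\leq j<J+n}\varepsilon_j^2$. By the second, $|\Pi(\alpha)|\geq N^{1-o(1)}e^{cJ/N}$ for $\alpha\in\mathcal T$. Apply the mean value inequality on disjoint discs of radius $\asymp1/N$ about these roots. The discs lie in an annulus of width $O(1/N)$ about the unit circle, so
$$N^{3-o(1)}e^{2cJ/N}\leq\sum_{\alpha\in\mathcal T}|\Pi(\alpha)|^2\ll N\|\Pi\|^2.\qquad∎$$

**Lemma 6.3.** *We have $\sum_{1\leq j\leq N}s_j(g)^2/j\ll N\log N$.*

*Proof.* Let $y_i$ be the roots of $g$ multiplied by $e^{-(R+1)/N}$. Then $1-|y_i|^2\gg1/N$, and
$$\sum_{j\geq1}\frac1j\Big|\sum_iy_i^j\Big|^2=-\sum_{i,i'}\log|1-y_i\overline{y_{i'}}|.$$
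The diagonal terms contribute $O(N\log N)$. The others contribute at most $O(N)$, because $|1-y_i\overline{y_{i'}}|\geq|y_i-y_{i'}|$ and the discriminant of $g$ is a nonzero integer. ∎

### 6.2. An application of the Hodge index theorem

Let $\mathcal X$ be a regular integral scheme of dimension two, projective and flat over $\mathbf Z$. An arithmetic divisor is a pair $(D,\psi)$, where $D$ is a divisor and $\psi$ is a conjugation invariant real function on $\mathcal X(\mathbf C)\setminus D$. We require $\psi+\log|s|^2$ to be smooth for each local equation $s$ of $D$, and we write $c_1(\psi)$ for the curvature form. If $D_1$ and $D_2$ are disjoint on the generic fiber, then
$$(D_1,\psi_1)\cdot(D_2,\psi_2)=(D_1\cdot D_2)_{\rm fin}+\tfrac12\psi_1(D_2(\mathbf C))+\tfrac12\int\psi_2\,c_1(\psi_1).\tag{6.3}$$
Principal divisors $(\operatorname{div}s,-\log|s|^2)$ pair to zero with everything. The Hodge index theorem of Faltings and Hriljac [Fa, Hr] says that the pairing is negative semidefinite on arithmetic divisors of generic degree zero. See [Bo, §5] for arbitrary Green functions.

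**Lemma 6.4.** *Uniformly for $1\leq j\leq N\log N$, we have $|\varepsilon_j|\leq N^{3/4+o(1)}e^{Rj/N}$.*

*Proof.* We pass to a cover on which $t^j$ is interpolated by a function of small degree, and then apply the Hodge index theorem there.

*Step 1: the cover.* Apply the pigeonhole principle to $u\cdot v-dj$, for integer triples $(u,d)\in[0,\sqrt N\log N]^3$. This gives a nonzero triple with
$$u\cdot v=dj,\qquad|u|,|d|\ll\sqrt N\log N.$$
Here $d\neq0$, since otherwise $u$ would be a nonzero multiple of $\omega$. We may take $d\geq1$.

Choose $v'\in\mathbf Z^2$ with $\omega\cdot v'=1$, substitute $X=t^v\sigma^{dv'}$, and put
$$\mathcal Y=\operatorname{Spec}\mathbf Z[t^{\pm1},\sigma^{\pm1}]\big/\big(F(t^v\sigma^{dv'})\big).$$
This is the cover $\sigma^d=X^\omega$ of $F=0$. It is flat over $\mathbf Z$, and it is integral by (H1) and Capelli's theorem. The function $z=t^j\sigma^{u\cdot v'}$ satisfies $z^d=X^u$. Its degree on the cover therefore equals the degree of $X^u$ on $F=0$, which is $O(|u|)$. Where $\sigma=1$ we have $z=t^j$.

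*Step 2: the divisors.* The Cartier divisor $\sigma=1$ on $\mathcal Y$ is $\operatorname{Spec}\mathbf Z[t]/(f)$. It is finite over $\mathbf Z$, hence closed in a projective closure of $\mathcal Y$. Blow up its subscheme defined by the ideal $(\sigma-1,g(t))$, and resolve singularities [Li]. This gives a surface $\mathcal X$ as above.

Let $H$ be the pullback of the divisor $\sigma=1$, and let $D$ be the divisor defined by $(\sigma-1,g(t))$. Then $H=D+D'$ with $D'$ effective, and all three divisors lie over $\mathcal Y$. On the generic fiber, $D$ consists of the roots of $g$, and $D'$ lies over the roots of $h$, with total multiplicity at each root equal to its multiplicity in $h$.

The horizontal part of $D'$ meets $D$ with finite intersection number $\log|\operatorname{Res}(g,h)|$. Over $\mathcal Y$ the sheaf $\mathcal O(-D)$ is generated by two sections, so each vertical component of $D'$ meets $D$ nonpositively. Hence
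$$(D\cdot D')_{\rm fin}\leq\log|\operatorname{Res}(g,h)|\leq\sum_{g(\alpha)=0}\log|f'(\alpha)|\ll N\log N.\tag{6.4}$$

*Step 3: the Green functions.* Put $\rho=\exp(-(\log N)^4)$ and $\Omega=\{|\sigma-1|<\rho\}\subset\mathcal X(\mathbf C)$. By (6.1), $\Omega$ lies over $\mathcal Y$, and $|z|=|X^u|^{1/d}\leq2e^{Rj/N}$ on it.

A critical point of $\sigma$ in $\Omega$ lies over a solution of $F=F_v=0$, which has bounded degree and height $O(\log N)$. At such a solution, the lower bound for linear forms in logarithms [BW] gives either $X^\omega=1$ or $|X^\omega-1|\geq\exp(-O((\log N)^3))$. So the only possible critical value of $\sigma$ on $\Omega$ is $1$. Each component of $\Omega$ therefore contains exactly one zero of $\sigma-1$.

Fix a smooth radial function $\psi_0$ on $\mathbf C^*$, equal to $-\log|y|^2$ near $0$ and to $0$ for $|y|\geq1/2$. Give $H$ the Green function $\psi=\psi_0((\sigma-1)/\rho)$. Give $D$ and $D'$ the restrictions of $\psi$ to their own components of $\Omega$. We obtain arithmetic divisors $\widehat H=\widehat D+\widehat D'$. On each component, the curvature is the pullback of a fixed rotation invariant form of mass one.

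By (6.3), $\widehat D\cdot\widehat D'=(D\cdot D')_{\rm fin}$. Subtracting the principal divisor of $\sigma-1$ from $\widehat H$ leaves a divisor with no point over $\mathcal Y$. Its Green function is $\psi+\log|\sigma-1|^2$, which equals $2\log\rho+O(1)$ on $\Omega$. By (6.3) again, $\widehat H\cdot\widehat D$ and $\widehat H^2$ are $O(N|\log\rho|)$. The divisor $\widehat D-\theta\widehat H$ has generic degree zero, and (6.4) gives
$$(\widehat D-\theta\widehat H)^2=(1-2\theta)\widehat H\cdot\widehat D+\theta^2\widehat H^2-\widehat D\cdot\widehat D'\geq-N^{1+o(1)}.\tag{6.5}$$

*Step 4: the test function.* Let $\phi=\operatorname{Re}(z)\,\eta(|z|e^{-Rj/N})$, where $\eta$ is a fixed compactly supported smooth function equal to $1$ on $[0,2]$. The number $-(0,\phi)^2$ is a fixed multiple of the Dirichlet integral of $\phi$. By conformal invariance, it is
$$\ll\deg(z)\,e^{2Rj/N}\leq N^{1/2+o(1)}e^{2Rj/N}.$$
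Since $\phi$ is harmonic on $\Omega$, the mean value property gives $(\widehat D-\theta\widehat H)\cdot(0,\phi)=\varepsilon_j/2$. The Cauchy–Schwarz inequality for a semidefinite form and (6.5) now give $\varepsilon_j^2\leq N^{3/2+o(1)}e^{2Rj/N}$. ∎

### 6.3. Completion of the proofs

*Proof of Theorem 6.1.* In this proof $\mu$ is the Möbius function. Put $J_0=\lfloor N\log N/(8R)\rfloor$ and
$$b_j=\sum_{i\mid j}\mu(j/i)\varepsilon_i,\qquad\text{so that}\qquad\varepsilon_j=\sum_{i\mid j}b_i.$$
Lemma 6.4 and the divisor bound give $|b_j|\leq N^{7/8+o(1)}$ for $j\leq J_0$.

Let $\Sigma$ be the additive semigroup generated by the positive exponents in $t^nf(1/t)$. There are boundedly many generators, each $\gg N$, so $\Sigma$ has $(\log N)^{O(1)}$ elements up to $J_0$. They contribute at most $N^{3/4+o(1)}$ to $\sum_{j\leq J_0}b_j^2/j$.

Expanding $\log(t^nf(1/t))$ shows that $s_i(f)=0$ for $i\notin\Sigma$. If $j\notin\Sigma$, then no divisor of $j$ lies in $\Sigma$, and so
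$$b_j=\sum_{i\mid j}\mu(j/i)s_i(g).$$
By the Gauss congruences for a monic integer polynomial, this is an integer divisible by $j$. It therefore vanishes when $N^{9/10}<j\leq J_0$. For the remaining $j$, Cauchy–Schwarz, the divisor bound and Lemma 6.3 give
$$\sum_{j\leq N^{9/10}}\frac{b_j^2}{j}\leq N^{o(1)}\sum_{i\leq N}\frac{s_i(g)^2}{i}\leq N^{1+o(1)}.$$
Consequently
$$\sum_{j\leq J_0}\varepsilon_j^2\leq N^{o(1)}\sum_{i\leq J_0}b_i^2\,\frac{J_0}{i}\leq N^{2+o(1)}.$$
But Lemma 6.2 with $J=J_0-n$ bounds the left side below by $N^{2+c/(4R)-o(1)}$. This is a contradiction for large $N$. ∎

*Proof of Proposition 4.3.* We may restrict to a congruence class on which $\omega$ is constant modulo $2\mathbf Z^2$. Choose a character $\zeta$ of $\Lambda/2\mathbf Z^2$ with $\zeta(\omega)=\xi^{-1}$. By (F1), the functions $\widetilde X^u=\zeta(u)X^u$ map $E$ birationally onto a curve $Y$ in the torus with character group $\Lambda$. The equation of $W_\gamma$ becomes $\widetilde X^\omega=1$.

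The curve $Y$ satisfies (H1) by the definition of $\Lambda$, and (H3) by (F2). The coordinates $\widetilde X^{(1,0)}$ and $\widetilde X^{(0,1)}$ are $\pm M$ and $\pm L$. So $F$ divides $A_K(\pm\widetilde X^{(1,0)},\pm\widetilde X^{(0,1)})$. By (F3), condition (H2) holds and the edges of the Newton polygon are parallel to boundary slopes. Thus Theorem 6.1 applies.

In particular, the values of $(M,L)$ at the nontorsion points of $W_\gamma$ are conjugate. If $C$ is defined over $\mathbf Q$, then so are $E$ and $\beta$, and $\mathbf Q(E)=\mathbf Q(M,L)$. Outside a finite set, points with conjugate values of $(M,L)$ are then conjugate. Since $P_\gamma\in W_\gamma$ eventually avoids any finite set, this proves the second assertion.

In general, let $k_0\subseteq k$ be the field of definition of $Y$. The nontorsion points of $Y\cap\{\widetilde X^\omega=1\}$ are smooth points of $F=0$. So they correspond bijectively to those of $W_\gamma$, lie on no other conjugate of $Y$, and form one Galois orbit over $k_0$. It suffices to shrink the class so that they form one orbit over $k$.

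Let the class be $\omega_0+Q\Lambda$, and extend $\omega_0$ to a basis $\omega_0,\omega_1$ of $\Lambda$. Fix a conjugacy class in $\operatorname{Gal}(k/k_0)$. Choose a degree one prime $\mathfrak r$ of $k_0$ with this Frobenius class, lying over a large rational prime $r$. Let $a$ generate $\mathbf F_r^*$. By (H1) and Kummer theory, the cover
$$\widetilde X^{\omega_0}=y_0^Q,\qquad\widetilde X^{\omega_1}=ay_1^Q$$
of $Y\bmod\mathfrak r$ is a twist of the reduction of a fixed geometrically irreducible curve. By the Weil bound it has $r+O(\sqrt r)$ rational points. Choose one whose image $\overline P$ on $Y$ is smooth and is not the reduction of a torsion point.

We impose three conditions on $\omega$, to coprime moduli.

* At the primes dividing $Q$, take $\omega\equiv\omega_0+Qm\omega_1$, with $m$ chosen so that $\widetilde X^\omega(\overline P)$ has order prime to $Q$. This is possible because $\widetilde X^{\omega_1}(\overline P)$ generates $\mathbf F_r^*$ modulo $Q$-th powers and $\widetilde X^{\omega_0}(\overline P)$ is a $Q$-th power.
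* At each other prime dividing $r-1$, choose a primitive residue for $\omega$ which kills the corresponding primary part of $\widetilde X^\omega(\overline P)$. This is possible because $\mathbf F_r^*$ is cyclic.
* Modulo $r$, require that $d\log\widetilde X^\omega\neq0$ at $\overline P$.

On the resulting subclass, Hensel's lemma lifts $\overline P$ to a nontorsion point of $Y\cap\{\widetilde X^\omega=1\}$ over the completion of $k_0$ at $\mathfrak r$.

Repeat this for every conjugacy class. On the final subclass, the stabilizer of a nontorsion point has image in $\operatorname{Gal}(k/k_0)$ meeting every conjugacy class. By Jordan's lemma the image is the whole group, so the orbit over $k_0$ remains a single orbit over $k$. ∎

## 7. Examples: two-bridge knots and twist knots

### 7.1. Two-bridge knots

Let $K$ be a hyperbolic two-bridge knot of determinant $d$, with standard meridian generators $a=\mu$ and $b$. Put $Z=I_a$ and $R=I_{ab^{-1}}$. By Riley [Ri1, Ri2], the nonabelian characters form the zero set of a polynomial in $\mathbf Z[Z^2,R]$ which is monic in $R$ of degree $(d-1)/2$. Its roots at $Z=2$ are simple. Its roots at $Z=0$ are the numbers $2\cos(2\pi j/d)$, for $1\leq j\leq(d-1)/2$.

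**Lemma 7.1.** *The canonical component of $K$ is indivisible.*

*Proof.* The function $Z-2$ has only simple zeros on the smooth model of $C$. So every point of $E$ with $M=1$ is fixed by the covering involution $\iota$ of $E$ over $C$. Suppose that $(1/r,0)\in\Lambda$ for an odd prime $r$, and put $y=X^{(1/r,0)}$. Comparing germs at $P_\infty$ gives $y\circ\iota=1/y$. At a point where $y=\exp(2\pi i/r)$ we have $M=1$, and hence $y=1/y$. This is impossible. ∎

*End of the proof of Theorem 1.3.* For $G=\Gamma^{(2)}$ we have $\mathbf Q(B)=\mathbf Q(Z^2,R)$. With $g=a^2$ and $h=b^2$, the symbol (3.1) is, up to squares,
$$\big(Z^2(Z^2-4),\ (R-2)(R+2-Z^2)\big).$$
The curve $B$ has a point with $Z^2=0$. There $Z^2$ is a uniformizer and the residue field is $\mathbf Q(R)$, with $R=2\cos(2\pi j/d)$. The residue is $R^2-4$, a negative element of a real field. So $\mathcal A$ does not extend. By Lemma 7.1 and the invariant form of Theorem 1.2(1), $S^{\rm inv}_{\rm man}$ has positive lower density.

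For the figure-eight knot, $B$ is given by $(1-R)(R+2-Z^2)=1$. By Lemma 3.1, only the points with $R=2$ or $Z^2=0$ need to be examined. At $R=2$ we have $Z^2=5$, the point is not torsion, and $k_x'/k_x=\mathbf Q(\sqrt5)/\mathbf Q$. This gives admissible pairs for $\ell\equiv\pm2\pmod5$. At $Z^2=0$ we have $k_x'/k_x=\mathbf Q(\zeta_5)/\mathbf Q(\sqrt5)$. For $\ell\equiv4\pmod5$ the primes of $k_x$ are inert of degree one, so they give admissible pairs. For $\ell\equiv1\pmod5$ there are no inert pairs. ∎

### 7.2. Twist knots

Take $G=\Gamma$ and let $K$ be as in Theorem 1.4, so that $n\neq0,1$. Define $\sigma_j$ by $\sigma_j(y+y^{-1})=(y^j-y^{-j})/(y-y^{-1})$, and put $\Theta=\sigma_n(\sigma_n-\sigma_{n-1})$. By [MPvL], in the form given in [Ro2, §2], the nonabelian characters form the curve
$$Z^2=R+2-1/\Theta(R).$$
The right side has only simple poles, so this curve is geometrically irreducible. It equals $C$, which is thus defined over $\mathbf Q$.

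The reducible characters are those with $R=2$. From $\Theta(2)=n$ and $\Theta'(2)=n(n-1)(4n+1)/6$ we find at these points
$$Z^2=4-\frac1n,\qquad\frac{d(Z^2)}{dR}=\frac{(4n-1)(n+1)}{6n}.\tag{7.1}$$
The symbol $(Z^2-4,(R-2)(R+2-Z^2))$ has residue $-1/n$ there, corresponding to the extension $\mathbf Q(w)/\mathbf Q(w+w^{-1})$. Here $w=M(x)$ runs over all four roots of $\Delta_K(w^2)$, and none is a root of unity. By Theorem 1.2, both $S$ and $S_{\rm man}$ agree up to a finite set with
$$\Big\{\ell:\Big(\frac{-n}{\ell}\Big)=\Big(\frac{1-4n}{\ell}\Big)=-1\Big\}.$$
This set has density $1/4$ unless $-n$ or $1-4n$ is a square, in which case it is empty.

*Proof of Theorem 1.4.* We first check that $e=1$ for odd $p$. The function $M$ has order $\pm1$ at each ideal point. So $X^\gamma$ has order $\pm(p-sq)$ at an ideal point with boundary slope $s$. At least two of the slopes $0,4,-4$ arise from ideal points [BMZ]. The corresponding orders are coprime when $p$ is odd. Hence $e=1$ and $\delta_x(\gamma)=(-1)^qw^p+1$.

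If $n=-1$ there are no obstruction points, and we take $c=0$. Otherwise (7.1) shows that $\nu_x=1$ and $a_x\neq0$. By (3.3) for $\Gamma^{(2)}$, the ratio $c=b_x/a_x$ is the value at $R=2$ of an element of $\mathbf Q(R)$. So it is rational and independent of $x$.

Let $S_0$ consist of the primes which are not good or which divide $2n(1-4n)$. For the primes $\ell$ in the theorem, $pa_x+qb_x$ is a unit. By Theorem 4.4, the algebra ramifies above $\ell$ exactly when $(-1)^qw^p+1$ has odd valuation for some inert pair.

Put $z=w^2$. Fox's formula gives $h_p^2=|n^p(z^p-1)(z^{-p}-1)|$, so $v_\ell(h_p)=v_{\mathfrak l}(z^p-1)$. When this is positive, it equals $v_{\mathfrak l}((-1)^qw^p+1)$ for one choice of the sign of $w$, and the other choice gives a unit. In that case $\pm w$ is congruent to a power of $z$, since $p$ is odd. The pair is inert exactly when Frobenius inverts $w$. This now happens exactly when Frobenius inverts $z$, that is, when $\left(\frac{1-4n}{\ell}\right)=-1$. ∎

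For the knot $5_2$ we have $n=2$, and the criterion selects the following primes.

| $p$ | 3 | 5 | 7 | 9 | 11 | 13 |
|---|---|---|---|---|---|---|
| $h_p$ | 5 | 11 | 13 | 5 | 67 | 181 |
| selected primes | 5 | none | 13 | 5 | none | 181 |

These are the three residue characteristics $5$, $13$ and $181$ that [CRS] report from computer experiments on this knot. Since our exceptional sets are not explicit, the agreement is a consistency check and not a consequence of Theorem 1.4.
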